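\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\hpc}{h_{\rm pc}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Zero entropy by counting]
{A counting proof that pure point diffraction \\[1mm]
 implies zero entropy for Delone sets \\[1mm]
 with uniform cluster frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Baake, Lenz and Richard proved that a pure point diffractive Delone
  set with finite local complexity and uniform cluster frequencies has
  patch counting entropy $0$. We give a short proof that uses no
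  ergodic theory. It bounds the entropy in terms of the mismatch
  between the thickened set and a single translate of it. A small
  modification covers every singular diffraction measure.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Long range order of a point set can be detected in two rather
different ways. One may ask whether its diffraction consists of Bragg
peaks only, which is a property of the pair correlations. One may also
ask whether the number of its patches grows subexponentially with
their volume, which concerns configurations of arbitrarily many
points. Baake, Lenz and Richard \cite[Thm.~5]{BLR} connected the two
questions by the following {\bf Theorem}:

\medskip\noindent
\textit{Every pure point diffractive Delone set in $\R^d$ with finite
local complexity and uniform cluster frequencies has vanishing patch
counting entropy.}

\medskip

Their proof passes to the dynamical system generated by the set. It
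combines the equivalence of pure point diffraction and pure point
dynamical spectrum \cite{LMS}, the Halmos--von Neumann theorem, the
variational principle for $\R^d$-actions \cite{T91}, and the equality
of topological and patch counting entropy. The later accounts known to
us, namely the survey \cite{Lenz} and Hauser's extension of the result
on topological entropy to $\sigma$-compact locally compact Abelian
groups \cite{Hau}, take the same route.

Here, we prove the theorem, restated as Theorem~\ref{main}, by counting
the patches directly. After a dilation, we attach a unit cube to each
point of the set and let $f$ be the indicator function of the union of
these cubes. There are three steps.
\begin{itemize}
\item[(i)] A patch is determined by the binary word that one reads
  from $f$ along a translate of $\Z^d$ (Lemma~\ref{lem:words}).
\item[(ii)] If, for some $0\ne t\in\Z^d$, the functions $f$ and
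  $f(\cdot+t)$ differ only on a set of uniformly small density, the
  word can be recovered from a short list of mismatches. There are
  few such lists, so the entropy is small (Theorem~\ref{thm:bound}).
\item[(iii)] For pure point diffraction, the pigeonhole principle
  supplies such a $t$ (Lemma~\ref{lem:period}).
\end{itemize}
No invariant measures, eigenfunctions or metric entropies occur.
Beyond basic properties of the Fourier transform, the only outside
result needed is Bochner's theorem.

\smallskip

Several of the ingredients have a history. Pure point diffraction is
characterised by almost periodicity in the mean in the work of Baake
and Moody \cite{BM}, Gou\'er\'e \cite{Gou}, and Lenz, Spindeler and
Strungaru \cite{LSS}. Step~(iii) is a small and easy part of that
theory, and we prove what we need. Step~(ii) is a combinatorial form
of the classical fact that rigid transformations have entropy $0$,
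see for instance \cite{BKOR}, and the count is the one behind Fano's
inequality. Related uses of the Hamming distance to describe pure
point spectrum appear in \cite{Fer,YZZ}. In step~(i), we inspect two
patches at their innermost point of disagreement, a device taken from
the proof of \cite[Thm.~1]{BLR}. This step is also close to Lagarias'
result that the entropy is finite \cite[Thm.~2.3]{Lag}. What we add is
a way of combining these ideas on the point set itself. In particular,
averaging over the position of the lattice turns an almost period in
the mean into a bound on the number of \emph{all} patches, however
rare they are.

\smallskip

Section~\ref{Delone} fixes the setting and expresses the correlations
of $f$ through the diffraction. Steps~(i) and (ii) are carried out in
Section~\ref{Words}. Section~\ref{Periods} completes the proof and
derives the versions for topological entropy and for coloured sets.
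Section~\ref{Singular}, which is not needed for the main theorem,
treats singular diffraction.

\section{Delone sets and their diffraction}\label{Delone}

We write $\|x\|$ for the Euclidean norm, $B_S(x)$ for the closed ball of
radius $S$ and centre $x$, with $B_S=B_S(0)$, and $|A|$ for Lebesgue
measure. A set $\omega\subset\R^d$ is a \emph{Delone set} if the
distances between its points have a positive lower bound and, for some
$R>0$, every closed ball of radius $R$ meets $\omega$. The
\emph{$D$-patch} at $x\in\omega$ is $(-x+\omega)\cap B_D$, and
$p_\omega(D)$ is the set of all $D$-patches. \emph{Finite local
complexity} (FLC) means that each $p_\omega(D)$ is finite. The
difference set $\varDelta=\omega-\omega$ then meets every ball in a
finite set. The \emph{patch counting entropy} is
\[
  \hpc(\omega)\,=\,\limsup_{n\to\infty}\frac{\log\card p_\omega(n)}{|B_n|}\,.
\]

The set $\omega$ has \emph{uniform cluster frequencies} (UCF) if, for
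all $D>0$ and $P\in p_\omega(D)$, the number of points of
$\omega\cap B_n(a)$ with $D$-patch $P$, divided by $|B_n|$, converges
as $n\to\infty$, uniformly in $a\in\R^d$, to a limit independent of
$a$. Throughout the paper, $\omega$ is a Delone set with FLC and UCF.
By summing over the finitely many $D$-patches that contain a given
$z\in\varDelta$, where $D>\|z\|$, one sees that
\begin{equation}\label{eq:eta}
  \eta(z)\,=\,\lim_{n\to\infty}\frac{1}{|B_n|}
  \card\{x\in\omega\cap B_n(a): x+z\in\omega\}
\end{equation}
exists uniformly in $a$. Only $O(n^{d-1})$ points of $\omega$ lie within
a fixed distance of the boundary of $B_n(a)$. Hence the
\emph{autocorrelation}, defined as a vague limit, is
\[
  \gamma\,=\,\lim_{n\to\infty}\frac{1}{|B_n|}
  \sum_{x,y\in\omega\cap B_n}\delta_{x-y}
  \,=\,\sum_{z\in\varDelta}\eta(z)\,\delta_z\,.
\]
It is translation bounded and positive definite, so its Fourier
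transform $\widehat\gamma$, in the sense of tempered distributions, is
a positive measure \cite{Hof}. This is the \emph{diffraction measure},
and $\omega$ is \emph{pure point diffractive} if $\widehat\gamma$ is
concentrated on a countable set.

\smallskip

Replacing $\omega$ by $c\,\omega$ and $R$ by $cR$, with $c>0$, preserves
FLC and UCF. It merely rescales $\widehat\gamma$, and it multiplies
$\hpc$ by $c^{-d}$. Since $\varDelta$ meets every ball in a finite
set, a large $c$ achieves
\begin{equation}\label{eq:scale}
  \|v-v'\|\,\ge\,2\sqrt d\qquad
  \text{for all distinct $v,v'\in\varDelta$ with $\|v\|\le 3R$.}
\end{equation}
We assume \eqref{eq:scale} from now on. Let $Q=[0,1)^d$. The case $v=0$
shows that the cubes $x+Q$ with $x\in\omega$ are disjoint, so that
\[
  f\,=\,\sum_{x\in\omega}1_{x+Q}
\]
takes only the values $0$ and $1$. Put
$\sigma=|\widehat{1_Q}|^2\,\widehat\gamma$ and
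$e_t(\lambda)=\exp(2\pi{\rm i}\,\lambda\cdot t)$. The next lemma is a
standard computation, compare \cite{Dwo,Hof}.

\begin{lemma}\label{lem:corr}
  The measure $\sigma$ is finite. For each $t\in\R^d$, uniformly in
  $a\in\R^d$,
\[
  \lim_{n\to\infty}\frac{1}{|B_n|}\int_{B_n(a)}f(y)f(y+t)\dd y
  \,=\,\int e_t\dd\sigma\,.
\]
\end{lemma}

\begin{proof}
  The function $\varphi(v)=|Q\cap(Q-v)|$ is continuous, has compact
  support, and satisfies $\widehat\varphi=|\widehat{1_Q}|^2$. Up to an
  error $O(n^{d-1})$ that is uniform in $a$, the integral on the left is
\[
  \sum_{x\in\omega\cap B_n(a)}\int_{x+Q}f(y+t)\dd y
  \,=\sum_{x\in\omega\cap B_n(a)}\;\sum_{z\in-x+\omega}\varphi(t-z)\,.
\]
  Only finitely many $z\in\varDelta$ contribute. By \eqref{eq:eta}, the
  limit exists uniformly in $a$ and equals $g(t)$, where
  $g=\gamma*\varphi$. The function $g$ is continuous. It is also
  positive definite, because
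  $\sum_{i,j}b_i\overline{b_j}\,g(t_i-t_j)$ is the mean value of
  $|\sum_i b_if(\cdot+t_i)|^2$. Bochner's theorem states that such a
  function has the form $g(t)=\int e_t\dd\mu$ with a finite positive
  measure $\mu$. Finally,
  $\mu=\widehat g=\widehat\varphi\,\widehat\gamma=\sigma$.
\end{proof}

Expanding the square, we obtain, again uniformly in $a$,
\begin{equation}\label{eq:rho}
  \lim_{n\to\infty}\frac{1}{|B_n|}\int_{B_n(a)}|f(y)-f(y+t)|^2\dd y
  \,=\,\int|1-e_t|^2\dd\sigma\,=:\,\rho(t)\,.
\end{equation}
Thus, $\rho(t)$ is the density of the set where $f$ and $f(\cdot+t)$
differ.

\section{Binary words and patch counting entropy}\label{Words}

For $n\in\N$, let $W_n=\Z^d\cap B_{n+d}$ and $N_n=\card W_n$, so that
$N_n/|B_n|\to1$. Given $n$, we associate to $x\in\omega$ and $u\in Q$
the \emph{word} $w_{x,u}\colon\Z^d\to\{0,1\}$ defined by
\[
  w_{x,u}(k)\,=\,
  \begin{cases} f(x+u+k), & k\in W_n,\\ 0, & k\notin W_n.\end{cases}
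\]
A word locates the points of a patch only approximately, but
\eqref{eq:scale} removes the ambiguity.

\begin{lemma}\label{lem:words}
  If $w_{x,u}=w_{x',u'}$, the $n$-patches at $x$ and at $x'$ are equal.
\end{lemma}

\begin{proof}
  Put $\xi=-x+\omega$ and $\xi'=-x'+\omega$. For $p\in\xi\cap B_n$, take
  $k\in\Z^d$ with $u+k\in p+Q$. Then $\|k-p\|<\sqrt d$, so $k\in W_n$ and
  $w_{x',u'}(k)=w_{x,u}(k)=1$. This means that $u'+k\in p'+Q$ for some
  $p'\in\xi'$. We have thus found a point $p'\in\xi'$ with
  $\|p-p'\|<2\sqrt d$.

  Suppose that the patches differ, and let $p\in B_n$ be a point of
  least norm that lies in exactly one of them. By symmetry, we may assume
  $p\in\xi\setminus\xi'$. Note that $p\ne0$. There is a $q\in\xi$ with
  $\|q\|<\|p\|$ and $\|p-q\|\le3R$. Indeed, take $q=0$ if $\|p\|\le3R$,
  and otherwise any point of $\xi$ within distance $R$ of
  $p-2R\,p/\|p\|$. By minimality, $q\in\xi'$. Hence $p-q$ and $p'-q$ both
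  belong to $\varDelta$, and \eqref{eq:scale} forces them to be equal.
  So $p=p'\in\xi'$, a contradiction.
\end{proof}

Let $H(s)=-s\log s-(1-s)\log(1-s)$. For $0<s\le\frac12$, a set with $N$
elements has at most $\exp(NH(s))$ subsets $E$ with $\card E\le sN$. To
see this, give each subset $E$ the weight
$s^{\card E}(1-s)^{N-\card E}$. The weights sum to $1$, and each of the
subsets in question has weight at least $\exp(-NH(s))$.

\begin{theorem}\label{thm:bound}
  If\/ $t\in\Z^d\setminus\{0\}$ and $\rho(t)<s\le\frac12$, then
  $\hpc(\omega)\le H(s)$.
\end{theorem}

\begin{proof}
  For a word $w=w_{x,u}$, consider its set of mismatches,
\[
  E_{x,u}\,=\,\{k\in W_n: w(k)\ne w(k+t)\}\,.
\]
  This set determines $w$. Indeed, for $k\in W_n$, the value $w(k)$ can
  be read off from $w(k+t)$ and $E_{x,u}$, and the sequence
  $k,k+t,k+2t,\ldots$ eventually reaches the complement of $W_n$, where
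  $w$ vanishes. By Lemma~\ref{lem:words}, points with different
  $n$-patches therefore have different sets $E_{x,u}$, no matter how $u$
  is chosen for each of them.

  We choose $u$ by averaging. Only $O(n^{d-1})$ sites $k\in W_n$ have
  $k+t\notin W_n$, and the cubes $k+Q$ with $k\in W_n$ are disjoint
  subsets of $B_{n+2d}$. Consequently,
\begin{align*}
  \int_Q\card E_{x,u}\dd u
  &\,\le\,\sum_{k\in W_n}\int_Q|f(x+u+k)-f(x+u+k+t)|^2\dd u+O(n^{d-1})\\
  &\,\le\,\int_{B_{n+2d}(x)}|f(y)-f(y+t)|^2\dd y+O(n^{d-1})\,.
\end{align*}
  By \eqref{eq:rho}, the last expression is $(\rho(t)+o(1))N_n$,
  uniformly in $x$. As $|Q|=1$, it follows for all large $n$ that every
  $x\in\omega$ admits a $u\in Q$ with $\card E_{x,u}\le sN_n$. Hence
  $\card p_\omega(n)\le\exp(N_nH(s))$, and $N_n/|B_n|\to1$ gives the
  claim.
\end{proof}

\section{Almost periods and entropy $0$}\label{Periods}

Nothing has been assumed about the diffraction so far. Its role is to
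make $\rho(t)$ small.

\begin{lemma}\label{lem:period}
  Let $\mu$ be a finite positive pure point measure on $\R^d$, and let
  $\ve>0$. Then, $\int|1-e_t|^2\dd\mu<\ve$ for some
  $t\in\Z^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
  Choose a finite set $F\subset\R^d$ with $\mu(\R^d\setminus F)<\ve/8$.
  The functions $e_k$ with $k\in\Z^d$ form a bounded family in the
  finite-dimensional space $L^2(F,\mu)$. By the pigeonhole principle,
  there are $k\ne\ell$ with $\int_F|e_k-e_\ell|^2\dd\mu<\ve/2$. For
  $t=\ell-k$, we have $|1-e_t|^2=|e_k-e_\ell|^2\le4$, so the complement
  of $F$ also contributes less than $\ve/2$.
\end{proof}

The theorem of Baake, Lenz and Richard follows at once.

\begin{theorem}\label{main}
  A pure point diffractive Delone set $\omega\subset\R^d$ with FLC and
  UCF satisfies $\hpc(\omega)=0$.
\end{theorem}

\begin{proof}
  Dilate $\omega$ so that \eqref{eq:scale} holds, and let
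  $0<s\le\frac12$. The finite measure
  $\sigma=|\widehat{1_Q}|^2\,\widehat\gamma$ is pure point, so
  Lemma~\ref{lem:period} gives a $t\in\Z^d\setminus\{0\}$ with
  $\rho(t)<s$. By Theorem~\ref{thm:bound}, $\hpc(\omega)\le H(s)$. Now
  let $s\to0$.
\end{proof}

The paper \cite{BLR} also obtains vanishing topological entropy. To
recover this, recall that the \emph{hull} $\varOmega(\omega)$ is the
closure of the set of translates of $\omega$ in the following metric on
Delone sets. The distance $\dist(\xi,\xi')$ is the infimum, truncated at
$1/\sqrt2$, of all $S>0$ such that $-v+\xi$ and $-v'+\xi'$ agree on
$B_{1/S}$ for some $v,v'\in B_S$. Let $N(n,\ve)$ be the largest size of
a subset of $\varOmega(\omega)$ in which any two distinct elements
satisfy $\dist(-y+\xi,-y+\xi')>\ve$ for some $y\in B_n$. The
\emph{topological entropy} is
$\lim_{\ve\to0}\limsup_{n\to\infty}|B_n|^{-1}\log N(n,\ve)$.

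\begin{coro}
  If\/ $\hpc(\omega)=0$, and in particular in the situation of
  Theorem~$\ref{main}$, the hull $\varOmega(\omega)$ has topological
  entropy $0$.
\end{coro}

\begin{proof}
  We repeat the short argument for one half of \cite[Thm.~1]{BLR}. Cover
  $B_R$ by $M$ sets of diameter at most $\ve$, and fix an integer
  $L\ge R+1/\ve$. For $\xi\in\varOmega(\omega)$, pick
  $x_\xi\in\xi\cap B_R$. On every ball, $\xi$ agrees with a translate of
  $\omega$, so its $(n+L)$-patch at $x_\xi$ belongs to $p_\omega(n+L)$.
  If $\xi$ and $\xi'$ give the same patch, and $x_\xi$ and $x_{\xi'}$ lie
  in the same covering set, then $v=x_{\xi'}-x_\xi\in B_\ve$, and $\xi$
  agrees with $-v+\xi'$ on $B_{n+1/\ve}$. So
  $\dist(-y+\xi,-y+\xi')\le\ve$ for all $y\in B_n$. This shows
  $N(n,\ve)\le M\card p_\omega(n+L)$, with $M$ and $L$ independent of $n$.
\end{proof}

\begin{remark}
  (a) UCF has entered only through \eqref{eq:eta}. It is therefore
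  enough that the frequencies of \emph{pairs} exist uniformly.\\
  (b) The proof also gives the coloured version mentioned in \cite{BLR}.
  Let $\omega$ be partitioned into pure point diffractive sets
  $\omega_1,\ldots,\omega_m$, and let the coloured patches have uniform
  frequencies. Lemma~\ref{lem:corr} applies to each $\omega_i$, with a
  function $f_i$ and a measure $\sigma_i$. Choose $t$ by
  Lemma~\ref{lem:period}, with $\mu=\sigma_1+\dots+\sigma_m$ and $\ve=s$.
  Averaging gives, for large $n$ and each $x\in\omega$, one $u$ for which
  the $m$ words read from the $f_i$ have at most $sN_n$ mismatches in
  total. The sum of these words determines the uncoloured patch. The
  words also determine the colours, since the point $p'$ in the proof of
  Lemma~\ref{lem:words} now has the colour of $p$, and $p'=p$ by
  \eqref{eq:scale}. So the entropy of the coloured set is at most
  $mH(s)$ for all $0<s\le\frac12$, and hence is $0$.
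\end{remark}

\section{Singular diffraction and entropy $0$}\label{Singular}

The proof of Theorem~\ref{thm:bound} guesses $w(k)$ from $w(k+t)$ and
records the wrong guesses. A guess based on several sites works for any
diffraction measure that is singular with respect to Lebesgue measure.
The corresponding fact for finitely valued stationary processes is
classical; see also \cite{Tam} for entropy bounds in terms of the
spectral density. The following lemma and its proof come from the
prediction theory of Helson and Lowdenslager \cite{HL}. We write
$t\succ0$ if $t\in\Z^d$ is positive in the lexicographic order.

\begin{lemma}\label{lem:predict}
  If $\mu$ is a finite positive singular measure on $\R^d$, the constant
  function $1$ lies in the closed linear span of\/ $\{e_t:t\succ0\}$ in
  $L^2(\mu)$.
\end{lemma}

\begin{proof}
  All functions involved are $\Z^d$-periodic, so we may replace $\mu$ by
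  its image $\tau$ on $\R^d/\Z^d$, which is again singular. Let $V$ be the
  closed span in $L^2(\tau)$, and write $1=\psi+v$ with $v\in V$ and
  $\psi\perp V$. For $t\succ0$, we have $e_tV\subset V$. Hence
  $e_t\psi=e_t-e_tv\in V$ and $\int e_t|\psi|^2\dd\tau=0$. By complex
  conjugation, this integral vanishes for all $t\in\Z^d\setminus\{0\}$. So
  $|\psi|^2\tau$ is a multiple of Haar measure. Being singular, it is
  zero, and $1=v\in V$.
\end{proof}

\begin{theorem}\label{thm:singular}
  Let $\omega\subset\R^d$ be a Delone set with FLC and UCF whose
  diffraction measure has no absolutely continuous component. Then,
  $\hpc(\omega)=0$.
\end{theorem}

\begin{proof}
  Assume \eqref{eq:scale} and let $0<s\le\frac12$. As $\sigma$ is
  singular, Lemma~\ref{lem:predict} gives a finite set $T$ of vectors
  $t\succ0$ and complex numbers $c_t$ with
\[
  \theta\,:=\,\int\Bigl|1-\sum_{t\in T}c_te_t\Bigr|^2\dd\sigma\,<\,\frac s4\,.
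\]
  Put $G=f-\sum_{t\in T}c_tf(\cdot+t)$. Expanding the square and using
  Lemma~\ref{lem:corr}, we see that the average of $|G|^2$ over $B_n(a)$
  tends to $\theta$, uniformly in $a$.

  For $w=w_{x,u}$ and $k\in W_n$, guess $w(k)$ to be the element of
  $\{0,1\}$ closest to $\sum_{t\in T}c_tw(k+t)$, taking $0$ in case of a
  tie. Let $E_{x,u}\subset W_n$ now be the set of sites where the guess is
  wrong. This set determines $w$, as one sees by running through $W_n$ in
  decreasing lexicographic order. If $k\in E_{x,u}$ and $k+T\subset W_n$,
  then $|G(x+u+k)|\ge\frac12$. Therefore, uniformly in $x$,
\[
  \int_Q\card E_{x,u}\dd u
  \,\le\,4\int_{B_{n+2d}(x)}|G(y)|^2\dd y+O(n^{d-1})
  \,=\,(4\theta+o(1))N_n\,.
\]
  For large $n$, every $x\in\omega$ thus admits a $u\in Q$ with
  $\card E_{x,u}\le sN_n$. Lemma~\ref{lem:words} gives
  $\card p_\omega(n)\le\exp(N_nH(s))$ as before. Hence
  $\hpc(\omega)\le H(s)$, and we let $s\to0$.
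\end{proof}

\begin{remark}
  For Delone sets with FLC and UCF, positive entropy thus forces an
  absolutely continuous component in the diffraction. The converse fails,
  as the Rudin--Shapiro chain shows; see \cite{BG} for this and further
  examples.
\end{remark}

\end{document}
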